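\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title{An elementary proof that the vector-balancing Ising model\\ is subgaussian and mixes rapidly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given vectors $v_1,\dots,v_n$ in the unit ball, choose signs $\sigma$ with probability proportional to $\prod_{i<j}(1-\sigma_i\sigma_j\ip{v_i}{v_j})$. Guo, Spielman and Zhang proved that $\sum_i\sigma_iv_i$ is $1$-subgaussian and that the Glauber dynamics has spectral gap at least $(1-\max_i\|v_i\|^2)/n$. Their proof rests on an Alexandrov--Fenchel inequality from the theory of Lorentzian polynomials. We prove both statements from scratch, with the same constants and under arbitrary external fields. The ingredients are a sum over the four values of two spins, the rank--nullity theorem, and the Cauchy--Schwarz inequality.
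\end{abstract}

\section{Introduction}

Let $v_1,\dots,v_n\in\R^d$ have Euclidean norm at most $1$, and let $h\in\R^n$. For $\sigma\in\{\pm1\}^n$ put
\[
a_{ij}(\sigma)=1-\sigma_i\sigma_j\ip{v_i}{v_j},\qquad
\mu(\sigma)=\frac1Z\,e^{\ip h\sigma}\prod_{i<j}a_{ij}(\sigma),\qquad
s(\sigma)=\sum_i\sigma_iv_i,
\]
where $Z$ is the normalizing constant. We also use $a_{ij}$ when $i=j$, so that
\[
a_{ii}=1-\|v_i\|^2\ \ge\ \alpha:=1-\max_k\|v_k\|^2 .
\]
Expectations and variances are taken under $\mu$. Let $P_if$ be the conditional expectation of $f$ given all coordinates except $\sigma_i$. The Glauber dynamics is the Markov chain $P=\frac1n\sum_iP_i$. We write $\gap(P)$ for one minus its second largest eigenvalue, and $\tmix(\varepsilon)$ for its total-variation mixing time from the worst start.

\begin{theorem}[Guo, Spielman and Zhang \cite{GSZ}]\label{thm:main}
For every $h\in\R^n$ the following hold.
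\begin{enumerate}
\item[(a)] If no three of the $v_i$ are parallel unit vectors, then $Z>0$ and
\[
\E\,e^{\ip{\theta}{s-\E s}}\le e^{\|\theta\|^2/2}\qquad\text{for all }\theta\in\R^d .
\]
\item[(b)] If $\alpha>0$, then $\gap(P)\ge\alpha/n$. Consequently, for $0<\varepsilon<1$,
\begin{equation}\label{eq:mix}
\tmix(\varepsilon)\le\Big\lceil\frac n\alpha\Big(\log\frac1\varepsilon+n^2\log\frac1\alpha+n+\|h\|_1\Big)\Big\rceil .
\end{equation}
\end{enumerate}
\end{theorem}

When $h=0$ we have $\E s=0$ by symmetry, and (a) and (b) are the two main results, Theorems~1 and~2, of \cite{GSZ}. The extension to all $h$ is also proved there. The additive term $n$ in \eqref{eq:mix} is discussed at the end of Section~\ref{sec:proof}.

\paragraph{Previous work.}
Dadush, Garg, Lovett and Nikolov \cite{DGLN} showed that the existence of $O(1)$-subgaussian random signings is equivalent to Banaszczyk's vector balancing theorem \cite{Ban}. The Gram--Schmidt walk of Bansal, Dadush, Garg and Lovett \cite{BDGL} samples such a signing, and Harshaw, S\"avje, Spielman and Zhang \cite{HSSZ} showed that it attains the optimal constant $1$. Theorem~\ref{thm:main} attains this constant with a distribution given in closed form.

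To our knowledge, the only previous proof of Theorem~\ref{thm:main} is the one in \cite{GSZ}. It applies the discrete Alexandrov--Fenchel inequality of Lee, Oh and Seo \cite{LOS} to a system with two extra sites. That inequality in turn relies on the theory of Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}. For part (b), the proof also lifts the vectors to a higher dimension, expands an arbitrary function in product functions indexed by $\{0,\pm1\}^n$, and shrinks this grid by Lagrange interpolation.

A more elementary approach to spectral gaps is the Bochner method, which expands the square of a Markov generator and bounds the cross terms. Its existing applications to $P$ do not give Theorem~\ref{thm:main}. The version based on worst-case two-site gaps (see \cite[Theorem~1]{LL} and the references there) discards the signs of the interactions. Wang \cite{Wang} and Boban, Li and Oveis Gharan \cite{BLO} keep the signs, but their two-spin estimates have error terms and are designed for weak couplings, as in the Sherrington--Kirkpatrick model.

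\paragraph{What is new.}
We derive both parts of Theorem~\ref{thm:main} from one elementary decomposition, Lemma~\ref{lem:split}. It replaces the Lorentzian theory, the Alexandrov--Fenchel inequality, the extra sites, the lifting and the interpolation. The proof of the theorem invokes no result from the literature. The idea is to do the Bochner computation for an auxiliary chain whose rates cancel the interactions exactly, so that no error terms arise. Cauchy--Schwarz then transfers the result to $P$ and to $s$ with no loss. In Section~\ref{sec:general} the same argument gives a variance inequality for general pairwise spin systems, which contains the other spectral gap theorems of \cite{GSZ}.

\paragraph{Sources of the ideas.}
Solving $Lu=f$, expanding $\E(Lu)^2$ and applying Cauchy--Schwarz is the classical $L^2$ method going back to H\"ormander \cite{Hor}. It is a standard route to the Brascamp--Lieb inequality \cite{BL}. The positivity in Lemma~\ref{lem:split}(iii) is an instance of the Bochner identity of Boudou, Caputo, Dai Pra and Posta \cite[Lemma~2.1]{BCDP}. Up to a constant at each site, our rates are the spin-flip version of the square-root rates that they use for Kawasaki dynamics. An inequality of the form (iii), for the increments $f-P_if$ in a two-spin model with no external field, appears in the proof overview of \cite{BLO}.

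\section{The proof}\label{sec:proof}

\begin{lemma}\label{lem:split}
Suppose $\alpha>0$. For every $f:\{\pm1\}^n\to\R$ there are functions $g_1,\dots,g_n$ such that
\begin{enumerate}
\item[(i)] $f-\E f=g_1+\dots+g_n$;
\item[(ii)] $\E[g_i\varphi]=0$ whenever $\varphi$ does not depend on $\sigma_i$;
\item[(iii)] $\E[a_{ij}\,g_ig_j]\ge0$ for all $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_i=e^{h_i\sigma_i}\prod_{k\ne i}a_{ik}>0$ be the product of the factors of $\mu$ that involve $\sigma_i$. Let $\sigma^i$ be $\sigma$ with coordinate $i$ flipped. For a function $u$ on $\{\pm1\}^n$, set
\[
\nabla_iu(\sigma)=\frac{u(\sigma)-u(\sigma^i)}2,\qquad g_i=\frac{\nabla_iu}{W_i}.
\]
We show that (ii) and (iii) hold for every $u$, and that (i) holds for some $u$.

(ii) Flipping $\sigma_i$ preserves $\mu\varphi/W_i$ and negates $\nabla_iu$. So their product sums to zero over $\sigma$.

(iii) The only factor shared by $W_i$ and $W_j$ is $a_{ij}$. Hence in
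\[
\E[a_{ij}\,g_ig_j]=\sum_\sigma\frac{\mu\,a_{ij}}{W_iW_j}\;\nabla_iu\,\nabla_ju
\]
the fraction is positive and depends on neither $\sigma_i$ nor $\sigma_j$. Fix the other coordinates and write $u=c_0+c_1\sigma_i+c_2\sigma_j+c_3\sigma_i\sigma_j$. Then
\[
\sum_{\sigma_i,\sigma_j}\nabla_iu\,\nabla_ju
=\sum_{\sigma_i,\sigma_j}(c_1\sigma_i+c_3\sigma_i\sigma_j)(c_2\sigma_j+c_3\sigma_i\sigma_j)=4c_3^2\ge0 .
\]

(i) Consider the linear map $Lu=\sum_i\nabla_iu/W_i$. By (ii) with $\varphi=1$, every $Lu$ has mean zero. By (ii) with $\varphi=u-\nabla_iu$, we have $\E[u\,Lu]=\sum_i\E[(\nabla_iu)^2/W_i]$, so the kernel of $L$ consists of the constants. By rank--nullity, the image of $L$ is the whole space of mean-zero functions. Choose $u$ with $Lu=f-\E f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $\alpha>0$. Given $f$, take the $g_i$ from the lemma and let $Y=\sum_ig_i\sigma_iv_i$. For all $i$ and $j$ we have $1=a_{ij}+\ip{\sigma_iv_i}{\sigma_jv_j}$. So (i), (iii) and $a_{ii}\ge\alpha$ give
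\begin{equation}\label{eq:key}
\Var f=\sum_{i,j}\E[g_ig_j]=\sum_{i,j}\E[a_{ij}\,g_ig_j]+\E\|Y\|^2\ \ge\ \alpha\sum_i\E g_i^2+\E\|Y\|^2 .
\end{equation}
The first term on the right yields (b), and the second yields (a).

\medskip\noindent\emph{Spectral gap.}
By (i), (ii), Cauchy--Schwarz and \eqref{eq:key},
\[
\Var f=\sum_i\E[g_if]=\sum_i\E[g_i(f-P_if)]
\le\Big(\frac{\Var f}{\alpha}\Big)^{1/2}\Big(\sum_i\E(f-P_if)^2\Big)^{1/2}.
\]
Each $P_i$ is an orthogonal projection in $L^2(\mu)$, so the last sum equals $n\,\E[f(I-P)f]$. Thus $\E[f(I-P)f]\ge\frac\alpha n\Var f$ for all $f$, which says that $\gap(P)\ge\alpha/n$.

\medskip\noindent\emph{Subgaussianity.}
Take $f=\ip\theta s$. Then $f-\sigma_i\ip\theta{v_i}$ does not depend on $\sigma_i$, so the same steps give
\[
\Var f=\sum_i\E[g_if]=\sum_i\E\big[g_i\sigma_i\ip\theta{v_i}\big]=\E\ip\theta Y\le\|\theta\|\,(\Var f)^{1/2}.
\]
Hence $\Var\ip\theta s\le\|\theta\|^2$ under every external field. The function $\psi(t)=\log\E\,e^{t\ip\theta{s-\E s}}$ satisfies $\psi(0)=\psi'(0)=0$, and $\psi''(t)$ is the variance of $\ip\theta s$ under the field $(h_i+t\ip\theta{v_i})_i$. Therefore $\psi''\le\|\theta\|^2$ and $\psi(1)\le\|\theta\|^2/2$. This is (a) when $\alpha>0$.

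\medskip\noindent\emph{Unit vectors.}
Now allow $\alpha=0$ in (a). A factor $a_{ij}(\sigma)$ vanishes only if $\sigma_iv_i=\sigma_jv_j$ is a unit vector. By hypothesis the pairs of parallel unit vectors are disjoint, so some $\sigma$ makes each such pair cancel. Hence $Z>0$. Apply (a) to $rv_1,\dots,rv_n$ and let $r\uparrow1$. The measures converge to $\mu$ because $Z>0$, and the inequality passes to the limit.

\medskip\noindent\emph{Mixing time.}
This is the usual consequence of the gap. As an average of orthogonal projections, $P$ is self-adjoint and positive semidefinite. So for every start $\sigma$,
\[
2\,\|P^t(\sigma,\cdot)-\mu\|_{\mathrm{TV}}
\le\big\|P^t\big(\mathbf 1_\sigma/\mu(\sigma)-1\big)\big\|_{L^2(\mu)}
\le e^{-\alpha t/n}\mu(\sigma)^{-1/2}.
\]
Since $\alpha\le a_{ij}\le2-\alpha\le1/\alpha$, we have $\mu(\sigma)\ge2^{-n}e^{-2\|h\|_1}\alpha^{n^2}$, and \eqref{eq:mix} follows.
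\end{proof}

\begin{remark}
For $h=0$, the mixing bound is displayed in \cite{GSZ} as $O\big(\frac n\alpha(\log\frac1\varepsilon+n^2\log\frac1\alpha)\big)$, although the proof there also produces the additive term $n$ in \eqref{eq:mix}. If $\alpha\le1-\frac1{2n}$, then $n\le2n^2\log\frac1\alpha$, so \eqref{eq:mix} gives the displayed bound. For $\alpha$ closer to $1$ some extra term is necessary: when all $v_i=0$, the chain is the lazy walk on the cube, which needs order $n\log n$ steps.

That remaining range is classical. Write $\kappa=\ip{v_i}{v_j}$. The conditional mean of $\sigma_i$ has the form $(m-\kappa\sigma_j)/(1-m\kappa\sigma_j)$, where $m\in(-1,1)$ does not depend on $\sigma_j$. So flipping $\sigma_j$ changes the conditional probability of $\sigma_i=1$ by $|\kappa|(1-m^2)/(1-m^2\kappa^2)\le|\kappa|\le\frac1{2n}$. Path coupling \cite[Chapter~14]{LP} then gives $\tmix(\varepsilon)=O(n\log(2n/\varepsilon))$.
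\end{remark}

\section{General pairwise spin systems}\label{sec:general}

This section is not needed for Theorem~\ref{thm:main}. Lemma~\ref{lem:split} used only the fact that $\mu$ is a product of positive one-site and two-site factors, and we record what the argument gives in that generality.

Let $\pi=\pi_1\otimes\dots\otimes\pi_n$ be a product probability measure with full support on a finite set $Q_1\times\dots\times Q_n$. For $i\ne j$, let $a_{ij}(\sigma)=a_{ji}(\sigma)>0$ depend only on $\sigma_i$ and $\sigma_j$. Let $\mu=w\pi$ be the probability measure with density $w\propto\prod_{i<j}a_{ij}$, and let $P$ be its Glauber dynamics. Define a symmetric $n\times n$ matrix $M(\sigma)$ by
\[
M_{ii}(\sigma)=1,\qquad M_{ij}(\sigma)=1-a_{ij}(\sigma)\quad(i\ne j).
\]

\begin{theorem}\label{thm:general}
Suppose $M(\sigma)$ is positive definite for every $\sigma$. Let $f$ and $b=(b_1,\dots,b_n)$ be functions such that $f-b_i$ does not depend on $\sigma_i$ for each $i$. Then
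\[
\Var f\le\E\big[b^{\mathsf T}M^{-1}b\big].
\]
In particular, if $\gamma>0$ and $M(\sigma)\succeq\gamma I$ for every $\sigma$, then $\gap(P)\ge\gamma/n$.
\end{theorem}

\begin{proof}
Let $\nabla_iu$ be $u$ minus its average over $\sigma_i\sim\pi_i$. The $\nabla_i$ are commuting orthogonal projections in $L^2(\pi)$, and $\nabla_i$ commutes with multiplication by any function that does not depend on $\sigma_i$. Put $W_i=\prod_{k\ne i}a_{ik}$ and $g_i=\nabla_iu/W_i$.

Property (ii) of Lemma~\ref{lem:split} holds because $w/W_i$ does not depend on $\sigma_i$. For (iii), the positive function $R=wa_{ij}/(W_iW_j)$ depends on neither $\sigma_i$ nor $\sigma_j$, so
\[
\E[a_{ij}\,g_ig_j]=\E_\pi[R\,\nabla_iu\,\nabla_ju]=\E_\pi\big[R\,(\nabla_i\nabla_ju)^2\big]\ge0 .
\]
The proof that (i) holds for some $u$ is unchanged.

Write $g=(g_1,\dots,g_n)$. By (i) and (iii), $\E[g^{\mathsf T}Mg]\le\Var f$. By (i), (ii) and Cauchy--Schwarz,
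\[
\Var f=\E\ip gb\le\big(\E[g^{\mathsf T}Mg]\big)^{1/2}\big(\E[b^{\mathsf T}M^{-1}b]\big)^{1/2}.
\]
This proves the inequality. For the gap, take $b_i=f-P_if$.
\end{proof}

Theorem~\ref{thm:general} is an inequality of Brascamp--Lieb type, with $M$ in the role of the Hessian. Chen and Wang \cite{CW} prove inequalities of this type for birth--death chains. The two other spectral gap theorems of \cite{GSZ} are special cases of Theorem~\ref{thm:general}.

\paragraph{General Ising models \cite[Theorem~3]{GSZ}.}
Let $\mu(\sigma)\propto\exp(\frac12\sigma^{\mathsf T}J\sigma+\ip h\sigma)$, where $J$ is symmetric with zero diagonal, and let $T_{ij}=\tanh J_{ij}$. Since $e^{J_{ij}\sigma_i\sigma_j}=(1+T_{ij}\sigma_i\sigma_j)\cosh J_{ij}$, we may take $a_{ij}=1+T_{ij}\sigma_i\sigma_j$ and absorb $h$ into $\pi$. Then $M=D(I-T)D$ with $D=\operatorname{diag}(\sigma)$. So $\gap(P)\ge(1-\lambda_{\max}(T))/n$ whenever $\lambda_{\max}(T)<1$.

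\paragraph{Systems with $q$ spins \cite[Section~8]{GSZ}.}
Let $\mu(\sigma)\propto\prod_i\lambda_i(\sigma_i)\prod_{i<j}A_{\sigma_i\sigma_j}$ on $\{1,\dots,q\}^n$, with fields $\lambda_i\ge0$. Suppose $A_{xy}=\rho_x\rho_y(1-\ip{z_x}{z_y})$, where $\rho_x>0$ and $\|z_x\|^2\le1-c$ for some $c>0$. Let $Q_i$ be the support of $\lambda_i$, and take $\pi_i(x)\propto\lambda_i(x)\rho_x^{n-1}$ and $a_{ij}=1-\ip{z_{\sigma_i}}{z_{\sigma_j}}$. Then $M(\sigma)$ is the Gram matrix of $z_{\sigma_1},\dots,z_{\sigma_n}$ plus a diagonal matrix with entries at least $c$. So $\gap(P)\ge c/n$.

\end{document}
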